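\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VP}{\textnormal{\textsc{VolProb}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Tight Bounds for Robust Subspace Approximation with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of fitting a $k$-dimensional subspace to $n$ points, when $z$ points may be discarded as outliers and every other point pays a robust loss of its distance from the subspace. For the squared loss without outliers, one can efficiently select $O(k/\eps)$ input points whose span contains a $(1+\eps)$-approximate solution. With outliers, the known polynomial-time guarantees either use a dimension that grows with $n$ or depend on further properties of the input.

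We remove both restrictions. For every nondecreasing loss of at most quadratic growth, convex or not, we select $O(k/\eps+k/\delta)$ input points in randomized polynomial time. Their span contains a $k$-dimensional subspace that costs at most $1+\eps$ times the optimum after discarding $\lceil(1+\delta)z\rceil$ points. The first term is known to be necessary for algorithms that select input points. We prove that, under the Small Set Expansion Hypothesis, the second is necessary for every polynomial-time algorithm with a finite approximation ratio. Part of our analysis is phrased with an analysis coin like the one that Kaplan, Naori and Raz introduced for online facility location.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the subspace approximation problem, we are given $n$ points in $\R^d$ and look for a linear subspace of dimension $k$ that passes close to them. When each point pays its squared distance from the subspace, this is principal component analysis (PCA), and a single corrupted point can change the solution completely. There are two standard remedies. One is to let the solution discard $z$ points as \emph{outliers}. The other is to replace the square by a loss that grows more slowly, such as the distance itself, the Huber loss, or the bounded Tukey loss.

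Both remedies make the problem computationally hard~\cite{HM,CW,BK,SFGP}. It is therefore common to allow a subspace of dimension larger than $k$. Ideally, this subspace is spanned by a few input points, and it contains a nearly optimal subspace of dimension $k$. The question is how many dimensions an efficient algorithm needs.

For PCA without outliers, $\Theta(k/\eps)$ input points are necessary and sufficient for a $(1+\eps)$-approximation~\cite{DVe,GS,BDM}. For PCA with outliers, Bhaskara and Kumar~\cite{BK} obtained a $(1+\eps)$-approximation that discards $(1+\delta)z$ points, in dimension $O(k\log(n/z))$ for fixed $\eps$ and $\delta$. Deshpande and Pratap~\cite{DP} avoided the dependence on $n$ by assuming that the inliers account for a sizable fraction of the total error of the optimal subspace. This assumption excludes very distant outliers. For Huber-type losses without outliers, the dimension reductions of Clarkson and Woodruff~\cite{CW} and of Musco et al.~\cite{MMWY} also have sizes that depend on $n$. To our knowledge, it has remained open whether $O(k)$ dimensions suffice for PCA with outliers in polynomial time, even if the cost and the number of outliers may both grow by a constant factor.

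In this paper we show that they do, for every loss of at most quadratic growth, and we determine the dependence on $\eps$ and $\delta$.

\subsection{Our Contribution}

We give a randomized polynomial-time algorithm that selects
\[
O\!\left(\frac{k}{\eps}+\frac{k}{\delta}\right)
\]
input points. Their span contains a $k$-dimensional subspace whose cost, with $\lceil(1+\delta)z\rceil$ outliers, is at most $1+\eps$ times the optimal cost with $z$ outliers (Theorem~\ref{thm:main}). The span itself is thus an explicit solution with the same guarantee. When $z=0$, nothing is discarded and $O(k/\eps)$ points suffice. The hidden constant is absolute, and we make no assumption on the points.

We phrase part of our proof in terms borrowed from the analysis of Meyerson's facility location algorithm~\cite{Mey} by Kaplan, Naori and Raz~\cite{KNR}. That algorithm opens a facility at a demand point with probability proportional to the point's current cost. Kaplan et al.\ flip an extra coin, which exists only in the analysis and whose bias depends on the optimal solution, to classify openings as \emph{balanced} or \emph{imbalanced}. The probability of an imbalanced opening at a point is charged to that point's own optimal cost. Only one balanced opening has to be counted in each optimal cluster.

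We make a similar split for subspaces, with $O(1)$ balanced selections for each optimal dimension. The obstacle is that no single selection settles a direction, since a much longer vector in almost the same direction can still be far from the span. In fact, selecting points one by one in proportion to their current loss may take $\Omega(\log n)$ steps even for $k=1$ (Appendix~\ref{apx:sequential}). Our coin therefore compares a selected point with \emph{all} the other selected points. We apply it to a random set in which every point obeys a Meyerson-type rule as if it had arrived last. We obtain one by volume sampling with independent random weights, an algorithm that we call \VP.

We then prove that the bound is tight. Under the Small Set Expansion Hypothesis, a polynomial-time algorithm that discards $\lceil(1+\delta)z\rceil$ points needs dimension $\Omega(k/\delta)$ for any finite approximation ratio (Theorem~\ref{thm:hard}). This holds for every loss in our class, and for arbitrary output subspaces. The term $k/\eps$ matches the known lower bound for subspaces spanned by input points.

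\subsection{Additional Related Work}

For the $p$th power of the distance without outliers, Shyamalkumar and Varadarajan~\cite{SV} showed that a small set of points spans a good solution, and Deshpande and Varadarajan~\cite{DVa} found one of size $\widetilde O(k^2(k/\eps)^{p+1})$ by adaptive sampling. Woodruff and Yasuda~\cite{WY} obtained coresets of size nearly linear in $k$ for $1\le p<2$. Convex losses also admit convex relaxations~\cite{LMTZ}. Our improvement matters most for outliers and non-convex losses. The algorithms of~\cite{CW,WY} are designed to run in nearly input-sparsity time, whereas we only claim polynomial time.

Hardt and Moitra~\cite{HM} first connected subspace recovery with outliers to small set expansion, and Bhaskara and Kumar~\cite{BK} gave evidence that relaxing the constraints is unavoidable. Without such a relaxation, there are algorithms with $d$ or $k$ in the exponent of the running time~\cite{SFGP,DFPS}.

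Several of our tools have earlier sources. Volume sampling is due to Deshpande et al.~\cite{DRVW}, and Derezi\'nski~\cite{Der} combined it with a Poisson pre-sample to speed it up. Uniform subsampling~\cite{COP} and truncated sampling probabilities~\cite{BVX} have been used for clustering with outliers. Lemma~\ref{lem:identity} is a leave-one-out argument in the spirit of Cohen et al.~\cite{CLM}. Section~\ref{sec:improve} combines the projection argument of Sohler and Woodruff~\cite{SW} with the barrier method of Batson, Spielman and Srivastava~\cite{BSS}.

Distance-based sampling has recently received sharper analyses for clustering~\cite{KN,Red} and for low-rank approximation with the squared loss~\cite{Epp}. For progress on the facility location problem of~\cite{KNR} itself, see~\cite{HJ,PT}.

\subsection{Organization of the paper}

Section~\ref{sec:def} defines the problem. Section~\ref{sec:volprob} presents \VP{} and bounds the cost of the span that it selects. Section~\ref{sec:improve} strengthens the guarantee to a $k$-dimensional subspace of the span, and removes the need to know the optimal cost. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:discussion} lists open questions.

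\section{Problem Definition}\label{sec:def}

The input consists of points $x_1,\dots,x_n\in\R^d$ with rational coordinates, integers $k\ge1$ and $0\le z\le n$, and a loss. For a subspace $U$, let $P_U$ be the orthogonal projection onto $U$, and let $\Delta_i(U)=\|x_i-P_Ux_i\|^2$ be the \emph{squared} distance of $x_i$ from $U$. When a set $S\subseteq[n]$ appears in place of a subspace, it stands for $\spn\{x_i:i\in S\}$. We write $S-i$ and $S+i$ for removing and adding an element, and $a^+=\max\{a,0\}$.

We express the loss as a function of the squared distance. A function $f:\R_{\ge0}\to\R_{\ge0}$ is \emph{admissible} if $f(0)=0$, $f(u)>0$ for $u>0$, $f$ is nondecreasing, and $f(u)/u$ is nonincreasing. Examples are $u^{p/2}$ for $0<p\le2$, $\min\{u,1\}$, the indicator of $u>0$, and the Huber, Cauchy and Tukey losses. For an admissible loss $f$, define
\[
\cost_z(U)=\min_{Z\subseteq[n],\,|Z|\le z}\ \sum_{i\notin Z}f(\Delta_i(U)),
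\qquad
\OPT=\min_{\dim V\le k}\cost_z(V).
\]
The minimum exists because $f$ is lower semicontinuous. Fix an optimal subspace $V^*$ and its set of outliers, call the other points \emph{inliers}, and let $\Delta_i^*=\Delta_i(V^*)$ for all $i$. Given $\eps,\delta\in(0,1]$, our algorithm may discard $m=\lceil\delta z\rceil$ additional points.

We compare a subspace $U$ with $V^*$ through the numbers
\[
\beta_i(U)=\left(1-\frac{\Delta_i^*}{\Delta_i(U)}\right)^+\in[0,1],
\]
where $\beta_i(U)=0$ if $\Delta_i(U)=0$. Every admissible $g$ satisfies
\begin{equation}\label{eq:growth}
g(\Delta_i(U))\le g(\Delta_i^*)+\beta_i(U)\,g(\Delta_i(U)).
\end{equation}
This follows from the monotonicity of $g$ when $\Delta_i(U)\le\Delta_i^*$, and from that of $g(u)/u$ otherwise.

Let $G_S$ be the Gram matrix of the points of $S$, with $\det G_\emptyset=1$. For $i\notin S$ we have $\det G_{S+i}=\Delta_i(S)\det G_S$. Every nonzero $\Delta_i(S)$ is therefore a ratio of two Gram determinants. Hence we can fix an integer $L$, polynomial in the input length, such that all these values lie in $[2^{-L},2^L]$. In running times, an arithmetic operation, an evaluation of $f$, and a draw of a Bernoulli or Poisson variable each count as one step.

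\section{\texorpdfstring{\VP{} Selects $O(k/\eps+k/\delta)$ Points}{VolProb Selects Few Points}}\label{sec:volprob}

\VP{} is described in Algorithm~\ref{alg:volprob}. It takes an admissible function $g$ as a parameter, and aims to select a point at squared distance $u$ from the other selected points with odds of about $g(u)$. We first analyze it for an arbitrary $g$, and at the end of the section we choose $g$ as a scaled and capped version of $f$.

\begin{algorithm}[ht]
\caption{$\VP(g)$}\label{alg:volprob}
Compute the scales $\theta_j$ and the coefficients $a_j$ of Lemma~\ref{lem:mixture}\;
\For{each point $i\in[n]$}{
  Draw independent variables $N_{ij}\sim\mathrm{Poisson}(a_j)$ for $-L\le j\le L$\;
  $W_i\leftarrow\sum_j N_{ij}/\theta_j$\;
}
Return $S\subseteq[n]$ with probability proportional to $w(S)=\det(G_S)\prod_{i\in S}W_i$\;
\end{algorithm}

The last line samples a determinantal point process, which takes polynomial time~\cite{HKPV}. The selected points are always linearly independent. The first line writes $g$, up to a constant factor, as a mixture of functions $u/(\theta+u)$. These are smooth versions of Meyerson's opening probability $\min\{u/\theta,1\}$. The proof is the classical concave envelope argument.

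\begin{lemma}\label{lem:mixture}
Let $g$ be admissible, and let $\theta_j=2^j$ for $-L\le j\le L$. One can compute $a_j\ge0$ in polynomial time such that the functions
\[
\kappa(u)=\sum_j\frac{a_j}{\theta_j+u},\qquad h(u)=u\,\kappa(u)
\]
satisfy $h(u)\le8g(u)$ for all $u\ge0$, and $h(u)\ge g(u)$ for $u\in[2^{-L},2^L]$.
\end{lemma}

\begin{proof}
Let $\hat g$ be the upper concave envelope of the points $(0,0)$ and $(\theta_j,g(\theta_j))$, extended by a constant beyond $\theta_L$. It is concave, nondecreasing and piecewise linear. Thus $\hat g(u)=\sum_jb_j\min\{u/\theta_j,1\}$, where $b_j/\theta_j\ge0$ is the drop in its slope at $\theta_j$.

For $u\in[\theta_j,2\theta_j]$ we have $\hat g(u)\ge g(\theta_j)\ge g(u)/2$. For any $u>0$, the increasing line $v\mapsto g(u)(1+v/u)$ lies above $g$, and hence above $\hat g$, so $\hat g(u)\le2g(u)$. Set $a_j=4b_j$. Since $\frac12\min\{t,1\}\le\frac{t}{1+t}\le\min\{t,1\}$, we get $2\hat g\le h\le4\hat g$.
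\end{proof}

Note that $\kappa$ is nonincreasing and $h$ is nondecreasing. Let $W=(W_1,\dots,W_n)$, and let $s_i=\E[\Delta_i(S)\mid W]$. The next lemma ties the probability of selecting a point to its distance from the output. It is the only place where we use the distribution of $S$.

\begin{lemma}\label{lem:identity}
For every $i\in[n]$ and every nonnegative function $F$ on subsets of $[n]$,
\[
\E\big[\mathbf 1_{i\in S}\,F(S-i)\big]=\E\big[\kappa(s_i)\,\Delta_i(S)\,F(S)\big].
\]
\end{lemma}

\begin{proof}
Let $Z=\sum_Tw(T)\ge1$, and let $A=\sum_{T\not\ni i}w(T)\Delta_i(T)F(T)$, which does not depend on $W_i$. We have $w(T+i)=W_i\Delta_i(T)w(T)$ for $i\notin T$, and $\Delta_i(T)=0$ for $i\in T$. Therefore,
\[
\E[\mathbf 1_{i\in S}F(S-i)\mid W]=\frac{W_iA}{Z},
\qquad
\E[\Delta_i(S)F(S)\mid W]=\frac AZ.
\]
Increasing $N_{ij}$ by one leaves $A$ unchanged, and changes $Z$ to
\[
Z+\frac1{\theta_j}\sum_{T\not\ni i}w(T)\Delta_i(T)=Z\left(1+\frac{s_i}{\theta_j}\right).
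\]
A variable $N\sim\mathrm{Poisson}(a)$ satisfies $\E[N\phi(N)]=a\,\E[\phi(N+1)]$ for all $\phi\ge0$. Applying this to each $N_{ij}$, with the other variables fixed, gives
\[
\E\left[\frac{W_iA}{Z}\right]
=\sum_j\frac{a_j}{\theta_j}\,\E\left[\frac{A}{Z(1+s_i/\theta_j)}\right]
=\E\left[\kappa(s_i)\frac AZ\right].\qedhere
\]
\end{proof}

We next explain the choice of the analysis coin. Suppose that $i$ is selected. If $\Delta_i(S-i)\le\Delta_i^*$, then the other selected points already serve $x_i$ as well as $V^*$ does, and the optimal cost of $x_i$ should pay for its selection. If $\Delta_i(S-i)$ is much larger than $\Delta_i^*$, then $x_i$ supplies a direction of $V^*$ that the others miss, and there should be only about $k$ such points. The coin interpolates between these cases.

Formally, after $S$ is drawn, we flip an independent \emph{analysis coin} for each $i\in S$, with probability $\beta_i(S-i)$ of Heads. We call $i$ \emph{balanced} if it is selected and its coin shows Heads, and \emph{imbalanced} if it is selected and its coin shows Tails. We bound the balanced points using the dual basis, as in the negative second moment identity of Tao and Vu~\cite{TV}.

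\begin{lemma}\label{lem:balanced}
The expected number of balanced points is at most $2k$.
\end{lemma}

\begin{proof}
Let $T$ index any linearly independent set of points, and let $(y_i)_{i\in T}$ be the dual basis of their span. That is, $\langle y_i,x_i\rangle=1$, and $\langle y_i,x_l\rangle=0$ for $l\in T-i$. Then $\|y_i\|^2=1/\Delta_i(T-i)$ and $P_T=\sum_{i\in T}x_iy_i^\top$. Since $\tr(P_{V^*}P_T)\le k$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:trace}
|T|-k\le\tr\big((I-P_{V^*})P_T\big)
=\sum_{i\in T}\big\langle(I-P_{V^*})x_i,\,y_i\big\rangle
\le\sum_{i\in T}\sqrt{\frac{\Delta_i^*}{\Delta_i(T-i)}}.
\end{equation}
Now condition on $S$, and take $T=\{i\in S:\beta_i(S-i)>0\}$. Using $\Delta_i(T-i)\ge\Delta_i(S-i)$, the inequality $1-t\le2(1-\sqrt t)$, and~\eqref{eq:trace}, we obtain
\[
\sum_{i\in S}\beta_i(S-i)
\le\sum_{i\in T}\left(1-\frac{\Delta_i^*}{\Delta_i(T-i)}\right)
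\le2\sum_{i\in T}\left(1-\sqrt{\frac{\Delta_i^*}{\Delta_i(T-i)}}\right)\le2k.\qedhere
\]
\end{proof}

An imbalanced point is charged to its own distance from $V^*$.

\begin{lemma}\label{lem:imbalanced}
$\Pr[i\text{ is imbalanced}]\le h(\Delta_i^*)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:identity} with $F=1-\beta_i$, and by conditioning on $W$, the probability is
\[
\E\big[\kappa(s_i)\min\{\Delta_i(S),\Delta_i^*\}\big]\le\E\big[\kappa(s_i)\min\{s_i,\Delta_i^*\}\big].
\]
If $s_i\le\Delta_i^*$, the last integrand is $h(s_i)\le h(\Delta_i^*)$. Otherwise, it is $\kappa(s_i)\Delta_i^*\le\kappa(\Delta_i^*)\Delta_i^*=h(\Delta_i^*)$.
\end{proof}

These two lemmas bound the size of $S$. The same coin also bounds its cost, because a point that is often served worse than in $V^*$ is often balanced.

\begin{lemma}\label{lem:excess}
$\E\big[\beta_i(S)\,h(\Delta_i(S))\big]\le\Pr[i\text{ is balanced}]$.
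\end{lemma}

\begin{proof}
Let $e=(\Delta_i(S)-\Delta_i^*)^+$ and $\bar e=\E[e\mid W]$. By Lemma~\ref{lem:identity} with $F=\beta_i$, the right-hand side equals $\E[\kappa(s_i)\bar e]$. For the left-hand side, observe that
\[
\beta_i(S)\,h(\Delta_i(S))=e\,\kappa(\Delta_i^*+e)=\sum_j\frac{a_j\,e}{\theta_j+\Delta_i^*+e}
\]
is a concave function of $e$. By Jensen's inequality, its expectation given $W$ is at most $\bar e\,\kappa(\Delta_i^*+\bar e)$. This is at most $\bar e\,\kappa(s_i)$, since $s_i\le\Delta_i^*+\bar e$.
\end{proof}

Define the \emph{excess} $X(U)$ of a subspace $U$, and the $g$-cost $\Gamma$ of $V^*$, by
\[
X(U)=\sum_{i=1}^n\beta_i(U)\,g(\Delta_i(U)),\qquad\Gamma=\sum_{i=1}^ng(\Delta_i^*).
\]
Both sums include the outliers.

\begin{theorem}\label{thm:volprob}
For every admissible $g$, the output of $\VP(g)$ satisfies
\[
\E[|S|]\le2k+8\Gamma\qquad\text{and}\qquad\E[X(S)]\le2k.
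\]
\end{theorem}

\begin{proof}
Every selected point is balanced or imbalanced, so the first bound follows from Lemmas~\ref{lem:balanced} and~\ref{lem:imbalanced} and from $h\le8g$. Each $\Delta_i(S)$ is zero or lies in $[2^{-L},2^L]$, so $g(\Delta_i(S))\le h(\Delta_i(S))$. The second bound follows by summing Lemma~\ref{lem:excess} over $i$ and applying Lemma~\ref{lem:balanced}.
\end{proof}

It remains to choose $g$. For a guess $B>0$ of $\OPT$, let
\[
g_B(u)=\frac{21k\,f(u)}{\eps B+m\,f(u)}.
\]
This function is admissible. An inlier contributes at most $21kf(\Delta_i^*)/(\eps B)$ to $\Gamma$. An outlier contributes at most $21k/m$, however far it is. Hence,
\begin{equation}\label{eq:gamma}
\Gamma\le\frac{42k}{\eps}+\frac{21k}{\delta}\qquad\text{whenever }B\ge\OPT/2,
\end{equation}
and the second term can be dropped if $z=0$. The next lemma turns a small excess into a small cost, by reading the terms of the excess as a fractional choice of additional outliers.

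\begin{lemma}\label{lem:trim}
Let $g=g_B$, and let $U$ be a subspace with $X(U)\le21k$. After removing at most $m$ inliers, the remaining inliers have total loss at most $\OPT+\eps B$ with respect to $U$. In particular, $\cost_{z+m}(U)\le\OPT+\eps B$.
\end{lemma}

\begin{proof}
Let $f_i=f(\Delta_i(U))$ and $\eta_i=\beta_i(U)f_i/(\eps B+mf_i)$. Then $\sum_i\eta_i\le1$ and $0\le m\eta_i\le1$. By~\eqref{eq:growth},
\[
f_i\le f(\Delta_i^*)+\beta_i(U)f_i=f(\Delta_i^*)+\eps B\eta_i+m\eta_if_i.
\]
Sum this over the inliers. The first two terms contribute at most $\OPT+\eps B$. The coefficients $m\eta_i$ lie in $[0,1]$ and sum to at most $m$, so the last term contributes at most the sum of the $m$ largest inlier losses. Removing these inliers (all of them, if there are fewer than $m$) proves the lemma.
\end{proof}

Theorem~\ref{thm:volprob}, Inequality~\eqref{eq:gamma}, Lemma~\ref{lem:trim} and Markov's inequality give the following.

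\begin{corollary}\label{cor:span}
If $\OPT/2\le B\le\OPT$, then $\VP(g_B)$ selects $O(k/\eps+k/\delta)$ points in expectation, and $\cost_{z+m}(S)\le(1+\eps)\OPT$ with probability at least $9/10$.
\end{corollary}

Only points of nonzero weight take part in the sampling. For $z\ge1$ we have $\sum_ja_j=\sup h=O(k/m)$, so given $B$ and $L$, \VP{} reads only $O(kn/(\delta z))$ points in expectation.

\section{\texorpdfstring{Improving \VP}{Improving VolProb}}\label{sec:improve}

Corollary~\ref{cor:span} requires an estimate of $\OPT$, and it does not say that the span contains a good subspace of dimension $k$. We deal with the second issue first. The natural candidate is the projection of $V^*$ onto the span. It is a good candidate if no single direction outside the span carries much of the remaining loss, and we enforce this by selecting a few more points.

We use the following one-sided form of spectral sparsification~\cite{BSS,CNW}. For completeness, Appendix~\ref{apx:barrier} gives a proof.

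\begin{lemma}\label{lem:barrier}
Given $v_1,\dots,v_n\in\R^d$, one can find in polynomial time a set $S'$ of at most $\lceil2\sum_i\|v_i\|^2\rceil$ indices such that $\sum_{i=1}^n\langle y,v_i\rangle^2\le1$ for every unit vector $y$ orthogonal to $\{v_i:i\in S'\}$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Augmented $\VP(g)$}\label{alg:augmented}
$S\leftarrow\VP(g)$\;
\For{each point $i\in[n]$}{
  $\omega_i\leftarrow g(\Delta_i(S))/\Delta_i(S)$, or $\omega_i\leftarrow0$ if $\Delta_i(S)=0$\;
  $v_i\leftarrow\sqrt{\omega_i}\,(I-P_S)x_i$\;
}
Compute the set $S'$ of Lemma~\ref{lem:barrier}, and return $S\cup S'$\;
\end{algorithm}

Let $U$ be the span of the points of $S\cup S'$, and let $V=P_UV^*$. Then $V\subseteq U$ and $\dim V\le k$.

\begin{lemma}\label{lem:project}
$\E[|S\cup S'|]\le7k+10\Gamma$, and in every run $X(V)\le X(S)+k$.
\end{lemma}

\begin{proof}
By~\eqref{eq:growth}, $\sum_i\|v_i\|^2=\sum_ig(\Delta_i(S))\le\Gamma+X(S)$. Theorem~\ref{thm:volprob} gives $\E[|S'|]\le2\Gamma+4k+1$, and with it the first claim.

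For the second claim, let $Y=(I-P_U)V^*$ and $e_i=\|P_Yx_i\|^2$. A unit vector $y\in Y$ is orthogonal to $U$. It is therefore orthogonal to $v_i$ for $i\in S'$, and $\langle y,v_i\rangle=\sqrt{\omega_i}\langle y,x_i\rangle$ for all $i$. Summing Lemma~\ref{lem:barrier} over an orthonormal basis of $Y$ gives
\begin{equation}\label{eq:weighted}
\sum_i\omega_ie_i\le k.
\end{equation}
Let $p_i=P_{V^*}x_i$. Since $(I-P_U)p_i\in Y$, we have $\|(I-P_U)(x_i-p_i)\|^2\ge\Delta_i(U)-e_i$. Since $P_Up_i\in V$, it follows that
\begin{equation}\label{eq:pointwise}
\Delta_i(V)\le\|x_i-P_Up_i\|^2=\|P_U(x_i-p_i)\|^2+\Delta_i(U)\le\Delta_i^*+e_i.
\end{equation}

We now bound the $i$th term of $X(V)$. If $\Delta_i(S)=0$, then $e_i=0$, and the term vanishes by~\eqref{eq:pointwise}. If $\Delta_i(V)\le\Delta_i(S)$, it is at most the $i$th term of $X(S)$, because $g(u)(1-\Delta_i^*/u)^+$ is nondecreasing in $u$. In the remaining case $\Delta_i(V)>\Delta_i(S)>0$, and the term is
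\[
\frac{g(\Delta_i(V))}{\Delta_i(V)}\,\big(\Delta_i(V)-\Delta_i^*\big)^+\le\omega_ie_i.
\]
Summing over $i$ and using~\eqref{eq:weighted} completes the proof.
\end{proof}

To remove the estimate of $\OPT$, observe that a guess that is too small can only harm the size of the output. The size is observable, so we can use the smallest guess for which the output is usually small.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm with the following guarantee for every admissible loss and all $\eps,\delta\in(0,1]$. With probability at least $3/4$, it returns $O(k/\eps+k/\delta)$ input points whose span contains a subspace $V$ with $\dim V\le k$ and
\[
\cost_{\lceil(1+\delta)z\rceil}(V)\le(1+\eps)\OPT.
\]
For $z=0$, the number of points is $O(k/\eps)$.
\end{theorem}

\begin{proof}
Let $B_0=f(2^{-L})/(k+1)^2$. If $\OPT>0$, then there are $k+1$ linearly independent inliers. By~\eqref{eq:trace}, one of them has $\Delta_i^*\ge2^{-L}/(k+1)^2$, and so $\OPT\ge B_0$. Also, $\OPT\le nf(2^L)\le n4^Lf(2^{-L})$. Our guesses are the numbers $B_0,2B_0,4B_0,\dots$ that are at most $nf(2^L)$, and there are $O(L+\log(nk))$ of them. Let $B^*$ be the largest guess not exceeding $\OPT$, or $B^*=B_0$ if $\OPT=0$. In both cases $B^*\ge\OPT/2$.

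Let $s=7k+420k/\eps+210k/\delta$, without the last term if $z=0$. Call a run of Algorithm~\ref{alg:augmented} \emph{small} if it returns at most $20s$ points. By~\eqref{eq:gamma}, Lemma~\ref{lem:project} and Markov's inequality, a run with $g_{B^*}$ is small with probability at least $0.95$.

For each guess $B$, we estimate the probability that a run with $g_B$ is small. By Hoeffding's inequality, polynomially many independent runs make all the estimates accurate to within $0.025$, with probability at least $0.99$. We choose the smallest $B$ whose estimate is at least $0.925$ (any guess, if there is none), and return the output of a \emph{fresh} run with $g_B$.

Suppose that the estimates are accurate. Then $B\le B^*$, and the fresh run is small with probability at least $0.9$. By Theorem~\ref{thm:volprob}, it has $X(S)\le20k$ with probability at least $0.9$. All three events hold with probability at least $0.79$, and we assume that they do.

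By Lemma~\ref{lem:project}, $X(V)\le21k$. If $\OPT>0$, then $B\le\OPT$, and Lemma~\ref{lem:trim} gives the theorem. If $\OPT=0$, then $B=B_0$, and we apply Lemma~\ref{lem:trim} to the span of $S$. All but $m$ inliers have total loss at most $\eps B_0<f(2^{-L})$, so they lie in this span. They also lie in $V^*$, and therefore in $U\cap V^*\subseteq V$. Thus $\cost_{z+m}(V)=0$.
\end{proof}

The algorithm returns $U$, whose cost is at most that of $V$. It does not identify $V$ inside $U$. The next section shows that, for small $\delta$, doing so is hard.

\section{Lower Bounds}\label{sec:lower}

We first show that the term $k/\delta$ is necessary, even when the inliers lie exactly in a subspace. We use the following consequence of the Small Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer~\cite{RS}.

\begin{theorem}[Manurangsi~\cite{Man}]\label{thm:biclique}
Assume SSEH. For every $\eta>0$, given a bipartite graph with $N$ vertices on each side, it is NP-hard to distinguish between the following cases. In the \emph{yes} case, the graph contains a complete bipartite subgraph with at least $(1/2-\eta)N$ vertices on each side. In the \emph{no} case, it contains none with at least $\eta N$ vertices on each side.
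\end{theorem}

A direct reduction gives a gap of about $2$ in the dimension, with about half of the points as inliers. We take a product of $t$ copies, which raises the gap to about $2^t$ and lowers the fraction of inliers to about $2^{-t}$.

\begin{theorem}\label{thm:hard}
Assume SSEH and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Fix an admissible loss and $\delta\in(0,1/32]$. No randomized polynomial-time algorithm finds, on every instance with $\OPT=0$ and with probability at least $2/3$, a subspace $U$ with $\dim U\le k/(32\delta)$ and $\cost_{\lceil(1+\delta)z\rceil}(U)=0$.
\end{theorem}

\begin{proof}
Choose the integer $t$ with $4\delta\le2^{-t}<8\delta$, and a constant $\eta>0$ so small that
\[
(\tfrac12+\eta)^t\le16\delta,\qquad(\tfrac12-\eta)^t\ge3\delta,\qquad(t+1)\eta\le\delta,\qquad(1-\eta)^t>\tfrac12.
\]
Take a graph as in Theorem~\ref{thm:biclique}, with sides $A$ and $C$ and with $N$ sufficiently large. For $a\in A$, let $R_a\subseteq C$ be the set of its non-neighbors. For $\mathbf a\in A^t$, let $R_{\mathbf a}=R_{a_1}\times\dots\times R_{a_t}$.

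We work in dimension $d=N^t$, with coordinates indexed by $C^t$. Let $E_{\mathbf a}$ be the subspace of vectors supported on $R_{\mathbf a}$, and let $Q=\lceil d/\eta\rceil$. For each $\mathbf a\in A^t$ and $\ell\in[Q]$, create the point of $E_{\mathbf a}$ whose coordinates on $R_{\mathbf a}$ are $1,\ell,\ell^2,\dots$. By the Vandermonde determinant, any $|R_{\mathbf a}|$ of these $Q$ points span $E_{\mathbf a}$. There are $n=dQ$ points in total. Set $k=\lfloor16\delta d\rfloor$ and $z=n-\lceil3\delta n\rceil$. The instance has polynomial size.

In the yes case, let $A'$ and $C'$ be the sides of the complete subgraph. For $\mathbf a\in(A')^t$ we have $R_{\mathbf a}\subseteq(C\setminus C')^t$. Hence at least $3\delta n$ points lie in a subspace of dimension at most $16\delta d$, and $\OPT=0$. The assumed algorithm then finds a subspace of dimension at most $d/2$ that contains at least $n-z-\lceil\delta z\rceil\ge2\delta n-1\ge\delta n$ points. This can be verified in polynomial time, so it suffices to show that no such subspace exists in the no case.

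We claim that in the no case, for every $r\ge1$ and every $\mathcal F\subseteq A^r$ of density at least $r\eta$, the sets $R_{\mathbf a}$ with $\mathbf a\in\mathcal F$ cover at least a $(1-\eta)^r$ fraction of $C^r$. For $r=1$, this holds because $\eta N$ vertices have fewer than $\eta N$ common neighbors. For $r>1$, call $a\in A$ \emph{heavy} if its fiber $\{\mathbf a'\in A^{r-1}:(a,\mathbf a')\in\mathcal F\}$ has density at least $(r-1)\eta$. At least $\eta N$ vertices are heavy, so their sets $R_a$ cover at least $(1-\eta)N$ vertices $c$. For each such $c$, choose a heavy $a$ with $c\in R_a$. By induction on its fiber, a $(1-\eta)^{r-1}$ fraction of the tuples starting with $c$ are covered. This proves the claim.

Now let $U$ contain at least $\delta n$ points, and let $\mathcal F=\{\mathbf a:E_{\mathbf a}\subseteq U\}$. A tuple outside $\mathcal F$ has fewer than $d\le\eta Q$ of its points in $U$. Thus $\mathcal F$ has density at least $\delta-\eta\ge t\eta$. By the claim, $\dim U\ge(1-\eta)^td>d/2$.
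\end{proof}

The term $k/\eps$ is unconditionally necessary when the subspace is spanned by input points. The construction is that of Deshpande and Vempala~\cite{DVe}. We repeat it to check that discarding points does not help.

\begin{theorem}\label{thm:eps}
Let $f(u)=u^{p/2}$ with $0<p\le2$. For all $k,z,m$ and $\eps$, there is an instance on which every set $S$ with $\cost_{z+m}(S)\le(1+\eps)\OPT$ has more than $pk/(8\eps)-k$ points.
\end{theorem}

\begin{proof}
Take the points $\mathbf e_j+\mathbf e_{j,\ell}$ for $j\in[k]$ and $\ell\in[N]$, where all the vectors $\mathbf e_j,\mathbf e_{j,\ell}$ are orthonormal. Then $\OPT\le kN$. If $S$ has $n_j$ points with first index $j$, then every other such point is at squared distance $1+1/(n_j+1)$ from the span, and has loss at least $1+p/(4(n_j+1))$. By convexity,
\[
\cost_{z+m}(S)\ge kN\left(1+\frac{pk}{4(|S|+k)}\right)-2(|S|+z+m).
\]
If $|S|+k\le pk/(8\eps)$ and $N$ is large enough, this exceeds $(1+\eps)kN$.
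\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that $O(k/\eps+k/\delta)$ input points suffice for robust subspace approximation in polynomial time, for every admissible loss. For PCA with outliers and small $\eps$ and $\delta$, this number is optimal up to a constant factor, under the assumptions of Theorem~\ref{thm:hard}.

Some questions remain. The lower bound of $\Omega(k/\eps)$ applies only to subspaces spanned by input points, and we do not know whether PCA with outliers needs any dependence on $\eps$ when the output subspace is arbitrary. Our argument also does not cover losses that grow faster than the square of the distance. The natural analogue of \VP{} would use a higher power of the determinant, for which we have no efficient sampler. Finally, we have not optimized the constants or the running time, and it would be useful to obtain the same number of points in nearly input-sparsity time.

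\appendix

\section{Proof of Lemma~\ref{lem:barrier}}\label{apx:barrier}

Let $G=\sum_i\|v_i\|^2$. We may assume that $G>0$, and we set $\sigma=1/(2G)$. Let $Y$ be the orthogonal complement of the vectors chosen so far, and view $C_Y=\sum_i(P_Yv_i)(P_Yv_i)^\top$ as an operator on $Y$. We choose one vector in each step, and stop early if $C_Y=0$. After $\ell$ steps, with $t=\ell\sigma$, we maintain that the eigenvalues $\mu_r$ of $C_Y$ satisfy
\[
t\mu_r<1\ \text{ for all }r,\qquad\Psi(Y,t):=\sum_r\frac{\mu_r}{1-t\mu_r}\le G.
\]
This holds for $\ell=0$. After $\lceil2G\rceil$ steps we have $t\ge1$, so all the eigenvalues are below $1$, as required.

For one step, let $\nu_r=\mu_r/(1-t\mu_r)$, so that $\sigma\nu_r\le1/2$. Since $1-(t+\sigma)\mu_r=(1-t\mu_r)(1-\sigma\nu_r)$, the operator $H=I-(t+\sigma)C_Y$ is positive definite on $Y$. The eigenvalues of $C_YH^{-1}$ are $\nu_r'=\nu_r/(1-\sigma\nu_r)\le2\nu_r$, and
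\begin{equation}\label{eq:shift}
\Psi(Y,t+\sigma)-\Psi(Y,t)=\sigma\sum_r\nu_r\nu_r'\le\sigma\sum_r(\nu_r')^2.
\end{equation}

Choosing an index $i$ with $v=P_Yv_i\ne0$ replaces $Y$ by $Y'=Y\cap v^\perp$. The operator $I-(t+\sigma)C_{Y'}$ is the compression of $H$ to $Y'$, so it is positive definite. Its inverse, extended by zero on $v$, is $H^{-1}-H^{-1}vv^\top H^{-1}/(v^\top H^{-1}v)$. Hence,
\[
\Psi(Y,t+\sigma)-\Psi(Y',t+\sigma)=\frac{v^\top H^{-1}C_YH^{-1}v}{v^\top H^{-1}v}.
\]
Over all such $i$, the numerators sum to $\sum_r(\nu_r')^2$, and the denominators sum to $\sum_r\nu_r'\le2G$. The index with the largest ratio therefore lowers $\Psi$ by at least $\sigma\sum_r(\nu_r')^2$. By~\eqref{eq:shift}, choosing it maintains the invariant. \qed

\section{A Lower Bound for Sequential Sampling}\label{apx:sequential}

Consider the rule that repeatedly adds one point to $S$, choosing $i$ with probability proportional to $f(\Delta_i(S))$. We show that for $f(u)=\min\{u,1\}$, $k=1$ and $z=0$, it needs $\Omega(\log n)$ steps to reach any fixed approximation ratio.

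The instance has $J$ levels, and level $j\in[J]$ has $4^{J-j}$ points, so $n<4^J$. Let $0<\sigma<1$ and $R=(n+1)/\sigma$. A point $i$ of level $j$ is $x_i=\alpha_i\mathbf e_0+\sigma\mathbf e_i$, where $\alpha_i=R^j$ and $\mathbf e_0,\dots,\mathbf e_n$ are orthonormal. The line through $\mathbf e_0$ shows that $\OPT\le n\sigma^2$. For $i\notin S$, a least squares computation gives
\[
\Delta_i(S)=\sigma^2\left(1+\frac{\alpha_i^2}{\sigma^2+\sum_{l\in S}\alpha_l^2}\right).
\]
Let $j$ be the highest level in $S$, with $j=0$ initially. Every point above level $j$ has $\Delta_i(S)\ge\sigma^2R^2/(n+1)\ge1$, so all these points are equally likely to be chosen next. The highest level thus rises by at least $r\ge1$ with probability at most $4^{1-r}$, and by at most $4/3$ in expectation. By Markov's inequality, level $J$ is reached within $\lfloor J/4\rfloor$ steps with probability at most $1/3$. Otherwise the cost is at least $1$, and the ratio is at least $1/(n\sigma^2)$, which is unbounded as $\sigma\to0$.

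\end{document}
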